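\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\hX}{\widehat X}
\newcommand{\vr}{very reasonable}

\begin{document}

\title[Linear matrix inequalities and hyperbolic varieties]{Linear matrix inequalities for smooth hyperbolic varieties of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shamovich and Vinnikov described the linear subspaces with respect to which a space curve is hyperbolic by a linear matrix inequality in Pl\"ucker coordinates, and they proposed a generalized Lax conjecture for varieties of any dimension. We prove a local and a projected form of this conjecture for every smooth hyperbolic complete intersection of dimension $k\geq 2$. More generally, we prove them for every irreducible hyperbolic $k$-fold that is smooth at its real points and whose projections to $\pp^k$ are dominant. Near each of its boundary points, the oriented hyperbolicity locus is exactly the set where a real symmetric Livsic-type tensor is definite. At a simple boundary point the tensor can be taken \vr{}. The whole locus is a finite union of such sets, and it is cut out on the Grassmannian by a spectrahedral shadow. We also find the obstruction to using a single tensor, and we show that it vanishes on each connected component of the locus for surfaces in $\pp^4$.
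\end{abstract}

\maketitle

\section{Introduction}

A real hypersurface in $\pp^d$ is hyperbolic with respect to a real point outside it if the real lines through that point meet it in real points only. G\aa rding \cite{Ga} showed that such points form convex cones. For plane curves these cones are given by linear matrix inequalities, by the theorem of Helton and Vinnikov \cite{HV} that settled a conjecture of Lax (see \cite{LPR}). The generalized Lax conjecture predicted the same in every dimension. It was recently disproved \cite{OA1}, and there are even hyperbolicity cones that are not spectrahedral shadows, i.e., linear images of solution sets of linear matrix inequalities \cite{OA2}. Singularities are responsible for this. Netzer and Sanyal \cite{NS} had shown that hyperbolicity cones with smooth boundary are spectrahedral shadows, and Kummer and Netzer \cite{KN} gave a proof of the conjecture for hypersurfaces that are smooth at their real points.

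Shamovich and Vinnikov \cite{SV} extended hyperbolicity to a real variety $X\subset\pp^d$ of any codimension $\ell$. The point is replaced by a real linear subspace $V$ of dimension $\ell-1$ disjoint from $X$, called a \emph{witness}, such that every real $\ell$-plane through $V$ meets $X$ in real points only. The connected component $C(V)$ of $V$ in the set of real subspaces disjoint from $X$ consists of witnesses \cite[Thm.~3.10]{SV}. Matrix pencils are replaced by Livsic-type tensors, which are matrices of linear forms in the Pl\"ucker coordinates. The main theorem of \cite{SV} says that the witnesses of an irreducible curve are the subspaces at which one such tensor is definite. In Questions 3.13 and 3.14 the authors ask how much of this convexity and of this description remains in higher dimension.

The tensors used in \cite{SV} are of a special kind, called \vr{}. Kummer and Shamovich \cite{KS} showed that they correspond to Ulrich sheaves. Definite ones have been found for reciprocal linear spaces \cite{KV}, for certain del Pezzo surfaces \cite{HK} and for secant varieties of curves \cite{AKP}. A smooth variety need not carry any Ulrich sheaf \cite{An}, however, and we know of no earlier description of the set of witnesses by matrix inequalities for a general class of varieties of dimension and codimension greater than one. This paper gives such a description. As in \cite[Question~3.14]{SV}, our tensors represent $X$ together with some additional components.

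In Section \ref{sec:orient} we sort the witnesses by the orientation that they induce on the real cone over $X$. Those with a given orientation form the \emph{hyperbolicity locus} $\Omega$. It is a union of components $C(V)$, and already for curves it can be disconnected \cite{KSh}.

In Section \ref{sec:boundary} we determine the boundary of $\Omega$ when $k=\dim X\geq2$. A limit of witnesses of a curve can have contact of high order with it. In higher dimension the situation is rigid. If the projection from the limit subspace is dominant, then the subspace meets $X$ in finitely many real points, each of them nondegenerate, and it misses every line joining two conjugate points of $X$ (Theorem \ref{thm:boundary} and Lemma \ref{lem:secant}).

Section \ref{sec:bezout} constructs Bezoutians on $X$ with values in an exterior power, and Section \ref{sec:rep} turns them into tensors. For a smooth hyperbolic complete intersection, and for the larger class described in the abstract, we obtain the following.
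\begin{itemize}
\item Near every point of its closure, $\Omega$ is exactly the positivity set of a real symmetric Livsic-type tensor. It is a finite union of such sets, and it is cut out on the Grassmannian by the interior of a spectrahedral shadow (Theorem \ref{thm:main}).
\item Near a boundary subspace that meets $X$ once, the tensor can be chosen \vr{} (Theorem \ref{thm:vr}).
\item A single tensor is positive on a compact part of $\Omega$ if and only if that part is linearly separated, in Pl\"ucker space, from each line joining conjugate points of $X$ (Theorem \ref{thm:criterion}).
\end{itemize}
The analytic scheme of these two sections is that of \cite{KN}: start from a Bezoutian as in \cite{Ku}, correct it away from the real points by the Stone--Weierstrass theorem, and apply the factorization theorem of Catlin and D'Angelo \cite{CD,DA}. The geometric input of \cite{KN} comes from convexity of the hyperbolicity cone, which has no counterpart here. It is replaced by Section \ref{sec:boundary} and by a perturbation argument at the corners of $\Omega$.

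For hypersurfaces the separation condition follows from convexity. In Section \ref{sec:surface} we prove it for surfaces in $\pp^4$, the first case that is neither a curve nor a hypersurface. There $C(V)$ is a connected component of the solution set of one linear matrix inequality (Theorem \ref{thm:surface}). We do not settle the global problem in general. We do not know whether the separation condition always holds, nor whether the global tensor can be made \vr{}.

Throughout, $X\subset\pp^d$ is a real hyperbolic variety of dimension $k\geq2$, codimension $\ell\geq1$ and degree $\delta$. We assume that it is irreducible over $\C$ and smooth at its real points. We put $m=k+1$ and $E=\R^{d+1}$, we write $\hX\subset\C^{d+1}$ for the cone over $X$, and we set $M=(\hX\cap E)\setminus\{0\}$. Points of $X$ and vectors representing them are denoted by the same letter. Contraction is denoted by $\iota$, and $z\cdot w=\sum z_iw_i$. A \emph{biform} is a polynomial in $(z,w)$ that is homogeneous of the same degree in $z$ and in $w$.

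We use B\'ezout's theorem in the following refined form \cite[\S12.3]{Fu}. For a linear subspace $U\subset\pp^d$,
\begin{equation}\label{eq:bezout}
\sum_Z \mu_Z\deg Z\leq\delta .
\end{equation}
Here $Z$ runs over the irreducible components of $X\cap U$, and $\mu_Z$ is the intersection multiplicity if $Z$ has the expected dimension and is $1$ otherwise.

\section{Hyperbolicity and Orientations}\label{sec:orient}

A surjective linear map $\pi\colon E\to\R^m$ determines a subspace $V=\pp(\ker\pi)$ and a projection $\pi\colon X\dashrightarrow\pp^k$. The wedge product of its components is a decomposable vector $\omega_\pi\in\wedge^mE^*$, the Pl\"ucker vector of $V$. We write $G$ for the cone of nonzero decomposable vectors. Note that $\iota_z\omega_\pi=0$ if and only if $\pi(z)=0$.

A finite surjective morphism of real varieties is called real fibered if only real points have real images. Thus $V$ is a witness when the projection from it is a real fibered morphism. We need the following theorem.

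\begin{thm}[{\cite[Thm.~2.19]{KS}}]\label{thm:KS}
A real fibered morphism is unramified at every smooth real point whose image is smooth.
\end{thm}

Fix a witness, given by $\pi_*$. By Theorem \ref{thm:KS}, $X(\R)\to\pp^k(\R)$ is a covering with $\delta$ sheets. Since $k\geq2$, each connected component $S_j$ of $X(\R)$ is a sphere with $e_j=2$ sheets or a projective space with $e_j=1$ sheet, and $\sum e_j=\delta$. The real line bundle $\cO(1)$ is trivial on the spheres.

Likewise $M$ has $\delta$ components, and $\pi_*$ maps each of them diffeomorphically onto $\R^m\setminus\{0\}$. We orient $M$ by $\pi_*$. Let $T(z)\in\wedge^mE$ be the positive unit generator of $\wedge^mT_zM$, and put
\[
\varphi_\omega(z)=\langle\omega,T(z)\rangle\qquad(\omega\in\wedge^mE^*,\ z\in M).
\]
For $\omega=\omega_\pi$ this is the Jacobian of $\pi|_M$. The function $\varphi_\omega$ descends to $X(\R)$. Since $z\in T_zM$, it vanishes at $z$ whenever $\iota_z\omega=0$.

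\begin{definition}
The \emph{hyperbolicity locus} is $\Omega=\{\omega\in G\mid\varphi_\omega>0\text{ on }M\}$. Its closure in $G$ is denoted by $\overline\Omega$.
\end{definition}

The next statement is a variant of the degree criterion of \cite{KLM}.

\begin{prop}\label{prop:witness}
We have $\omega_\pi\in\Omega$ if and only if $V$ is a witness and $\pi$ induces the chosen orientation of $M$. In that case $C(V)$ is the image of the connected component of $\omega_\pi$ in $\Omega$.
\end{prop}
\begin{proof}
One direction is Theorem \ref{thm:KS}. Conversely, if $\varphi_{\omega_\pi}>0$, then $\pi\colon M\to\R^m\setminus\{0\}$ is a proper local diffeomorphism, so it has $\delta$ sheets. Hence every real $\ell$-plane $U\supset V$ meets $X$ transversally in $\delta$ real points outside $V$. By \eqref{eq:bezout} it meets $X$ nowhere else, so $V$ is a witness.

For the last claim, lift a path in $C(V)$ to $G$. It consists of witnesses \cite[Thm.~3.10]{SV}, so along it the Jacobian never vanishes.
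\end{proof}

A Livsic-type tensor is an element $\gamma\in\wedge^m\C^{d+1}\otimes M_n(\C)$. We write $\gamma(\omega)$ for the matrix obtained by pairing it with $\omega$. Up to a scalar, $\gamma(\omega_\pi)$ is the matrix $\gamma(V)$ of \cite{SV}. If it is invertible for some $V$, then $\gamma$ is a determinantal representation of
\[
D(\gamma)=\{z\in\pp^d\mid(\gamma\wedge z)v=0\text{ for some }v\neq0\},
\]
and $\dim D(\gamma)\leq k$. Give each $k$-dimensional component of $D(\gamma)$ the generic dimension of $\ker(\gamma\wedge z)$ as multiplicity. The tensor is \emph{\vr{}} if the resulting cycle has degree $n$.

\begin{definition}
A real symmetric tensor $\gamma$ is \emph{attached to $X$} if there is a column $\kappa$ of real forms of equal degree, without common zeros on $X$, such that
\begin{align}
(\gamma\wedge z)\kappa(z)&=0 &&(z\in\hX),\label{eq:kernel}\\
\kappa(z)^T\gamma\,\kappa(z)&=c(z)T(z)\ \text{ with }c(z)>0 &&(z\in M).\label{eq:diag}
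\end{align}
Its \emph{positivity set} is $P(\gamma)=\{\omega\in G\mid\gamma(\omega)>0\}$.
\end{definition}

By \eqref{eq:diag} we always have
\begin{equation}\label{eq:inner}
P(\gamma)\subset\Omega .
\end{equation}
If $P(\gamma)$ is not empty, then $X$ is an irreducible component of $D(\gamma)$.

\begin{lem}\label{lem:auto}
If $\gamma$ is real symmetric and $\gamma(\omega)>0$ for some $\omega\in\Omega$, then \eqref{eq:kernel} implies \eqref{eq:diag}.
\end{lem}
\begin{proof}
Differentiate \eqref{eq:kernel} along $\xi\in T_zM$ and multiply by $\kappa(z)^T$. By symmetry we get $\kappa^T\gamma\kappa\wedge\xi=0$. Hence $\kappa^T\gamma\kappa$ is a multiple of $T(z)$, and pairing with $\omega$ gives the sign.
\end{proof}

\section{The Boundary of the Hyperbolicity Locus}\label{sec:boundary}

\begin{definition}
A vector $\omega\in\wedge^mE^*$ is \emph{tame} if $\varphi_\omega\geq0$ and, at every zero $z\in X(\R)$ of $\varphi_\omega$, the Hessian of $\varphi_\omega$ is positive definite and $\iota_z\omega=0$.
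\end{definition}

Positive combinations of tame vectors are tame. If $\omega_\pi$ is tame, the zeros of $\varphi_{\omega_\pi}$ form the finite set $V\cap X(\R)$.

\begin{lem}\label{lem:blowup}
Let $z\in M$ and $\pi(z)=0$. Then $\varphi_{\omega_\pi}$ vanishes at $z$ to order at least two. Its Hessian there is definite if and only if $\pi$ has rank $k$ on $T_zM$ and the induced map from the blow-up of $X$ at $z$ to $\pp^k$ is unramified at the real points of the exceptional divisor.
\end{lem}
\begin{proof}
Let $z(u)$, $u\in\R^k$, lift a local parametrization of $X(\R)$ with $z(0)=z$, and put $p(u)=\pi(z(u))$. Up to a unit,
\[
\varphi_{\omega_\pi}=\det(p,\partial_1p,\ldots,\partial_kp).
\]
If the rank is less than $k$, then in a suitable basis two components of $p$ are $O(|u|^2)$, and the determinant is $O(|u|^3)$.

If the rank is $k$, choose coordinates with $p(u)=(u,q(u)+O(|u|^3))$, where $q$ is a quadratic form. The determinant is $\pm q(u)+O(|u|^3)$. On the blow-up, with $u=t\xi$, the map is $(\xi:tq(\xi)+O(t^2))$. It is unramified at $t=0$ exactly when $q(\xi)\neq0$.
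\end{proof}

In the rank $k$ case the exceptional divisor is mapped isomorphically onto a hyperplane.

\begin{thm}\label{thm:boundary}
Let $\omega_\pi\in\overline\Omega$ and assume that $\pi\colon X\dashrightarrow\pp^k$ is dominant. Then $V\cap X$ consists of real points, at most one on each sphere and none on the projective spaces, and $\omega_\pi$ is tame.
\end{thm}
\begin{proof}
Let $X'$ be the closure of the graph of $\pi$ and let $f\colon X'\to\pp^k$ be the induced morphism. The set $B$ of points with infinite fiber is closed of codimension at least two. Choose a dense Zariski open set $P^\circ\subset\pp^k\setminus B$ over which the fibers consist of smooth points of $X\setminus V$ where $\pi$ is unramified.

\emph{Step 1: counting on each component.} Write $\pi$ as a limit of maps $\pi_n$ that define witnesses. For real $x\in P^\circ$, every point of $f^{-1}(x)$ is a limit of points of the fibers of $\pi_n$ over $x$. Hence $f^{-1}(x)$ is real, and the number $n_j$ of its points on $S_j$ is at most $e_j$.

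Over $\pp^k\setminus B$ the morphism $f$ is finite, and its fibers, counted with multiplicities, vary continuously. The set $\pp^k(\R)\setminus B$ is connected. So all fibers over it are real, and $n_j$ does not depend on $x$. Since $S_j$ is Zariski dense in $X$, we have $n_j\geq1$. Call $S_j$ \emph{deficient} if $n_j<e_j$. It is then a sphere, and $n_j=1$.

\emph{Step 2: the base locus.} Take a real line $\lambda\subset\pp^k\setminus B$ through a real point $x\in P^\circ$. Let $\Pi\supset U\supset V$ be the linear spaces lying over $\lambda$ and over $x$. The components of $X\cap\Pi$ not contained in $V$ are curves that dominate $\lambda$. Let $C$ be their union. The hyperplane $U$ of $\Pi$ meets $C$ transversally in $\sum n_j$ real points outside $V$.

Let $S_j$ be deficient. The one such point on $S_j$ lies on a real circle of the normalization of $C$, and this circle maps into $S_j$. Since $\cO(1)$ is trivial on $S_j$, the equation of $U$ changes sign on the circle an even number of times. It therefore has a second zero there, which gives a point $z_j\in V\cap C\cap S_j$.

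We have found $\delta$ distinct points of $C\cap U$, so $\deg C\geq\delta$. By \eqref{eq:bezout}, $X\cap\Pi=C$, and $X\cap U$ consists of these $\delta$ points, each of multiplicity one. Thus $V\cap X$ consists of the points $z_j$, and $U$ is transversal to $X$ at each of them. In particular $\pi$ has rank $k$ on $T_{z_j}M$, and $X'$ is the blow-up of $X$ at the $z_j$.

\emph{Step 3: real fibers are finite.} Suppose that $B$ has a real point. Then some real $\ell$-plane $U'\supset V$ contains an irreducible curve $\Gamma\subset X$. The curve meets the hyperplane $V$ of $U'$, necessarily at some $z_j$. As $V\cap X$ is a reduced point there, the scheme $X\cap U'$ has a tangent space of dimension at most one at $z_j$. So near $z_j$ it is a smooth real curve transversal to $V$, and this curve is $\Gamma$.

Hence $\Gamma$ is real, and its normalization has a real circle through $z_j$ that maps into $S_j$. On this circle the equation of $V$ in $U'$ has exactly one zero, and the zero is simple. This contradicts the triviality of $\cO(1)$ on $S_j$.

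Therefore $f$ is real fibered over a Zariski neighborhood of $\pp^k(\R)$. By Theorem \ref{thm:KS} it is unramified on $X'(\R)$. So $\varphi_{\omega_\pi}$ vanishes only at the $z_j$, and by Lemma \ref{lem:blowup} its Hessians there are definite. They are positive because $\varphi_{\omega_\pi}\geq0$.
\end{proof}

For $z=a+ib\in\hX\setminus\{0\}$ put
\[
J(z)=\frac{i\,z\wedge\bar z}{\|z\|^2}=\frac{2\,a\wedge b}{\|z\|^2}\in\wedge^2E .
\]
This is a function on $X$ that vanishes exactly on $X(\R)$. For nonreal $z$ it represents the real line $L_z$ through $z$ and $\bar z$. We have $\iota_{J(z)}\omega_\pi=0$ if and only if $L_z$ meets $V$.

\begin{lem}\label{lem:secant}
If $\omega_\pi$ is tame, then $V\cap L_z=\emptyset$ for every nonreal $z\in X$.
\end{lem}
\begin{proof}
Blow up the $r$ points of $V\cap X(\R)$. By Lemma \ref{lem:blowup}, $\pi$ induces a covering of $\pp^k(\R)$ by the real part of the blow-up. Every component has at least one sheet, and a sphere that was not blown up has two. So there are at least $\delta-r$ sheets.

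Let $U\supset V$ be the $\ell$-plane over a real point $x$. The $r$ base points, and the real preimages of $x$ outside the exceptional divisors, are isolated in $X\cap U$. An exceptional divisor contains at most one preimage of $x$, and if it does, its base point has multiplicity at least two in $X\cap U$. The total multiplicity is thus at least $\delta$. By \eqref{eq:bezout}, $X\cap U$ has no nonreal point. If $L_z$ met $V$, then $z$ would lie in such a $U$.
\end{proof}

\begin{definition}
We call $X$ \emph{conical} if some real linear projection $X\dashrightarrow\pp^k$ is not dominant.
\end{definition}

If $X$ is not conical, every point of $\overline\Omega$ is tame.

\begin{rem}\label{rem:ci}
A smooth complete intersection of hypersurfaces of degrees $d_i\geq2$ is not conical. Indeed, if a projection is not dominant, a hyperplane tangent to its image at a general point pulls back to a hyperplane tangent to $X$ along a fiber of positive dimension. But the twisted normal bundle $N_X(-1)=\bigoplus\cO(d_i-1)$ is ample, so the conormal variety maps finitely to the dual projective space. A complete intersection with some $d_i=1$ should be regarded as a subvariety of its linear span.
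\end{rem}

\section{Bezoutians on a Projective Variety}\label{sec:bezout}

\begin{definition}
A \emph{Bezoutian} on $X$ is a biform $\cB(z,w)=\cB(w,z)$ with real coefficients and values in $\wedge^m\C^{d+1}$ such that
\[
z\wedge\cB(z,w)=0\quad(z,w\in\hX),\qquad
\cB(z,z)=c(z)T(z),\ \ c(z)>0\quad(z\in M).
\]
We write $\cB_\omega(z,w)=\langle\omega,\cB(z,w)\rangle$.
\end{definition}

The multivector $\cB(z,\bar z)$ is real, and for nonreal $z\in X$ it is divisible by $J(z)$. Multiplying a Bezoutian by $z\cdot w$ gives a Bezoutian.

\begin{lem}\label{lem:seed}
There exists a Bezoutian on $X$.
\end{lem}
\begin{proof}
Fix $z_0\in M$ and a real linear form $l$ with $l(z_0)\neq0$. Put $z'=l(w)z$ and $w'=l(z)w$. For a real form $g$ of degree $e$ vanishing on $X$, define the covectors
\[
a=\int_0^1dg\bigl(sz'+(1-s)w'\bigr)\,ds,\qquad b_g=l(z)l(w)\,a-a(z')\,l .
\]
On $\hX\times\hX$ we have $a(z')-a(w')=g(z')-g(w')=0$. So $b_g$ annihilates $z'$ and $w'$, and therefore $z$ and $w$, since $X$ is irreducible. On the diagonal, $b_g=l(z)^{e+1}dg(z)$.

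Choose $g_1,\ldots,g_\ell$ with independent differentials at $z_0$. Let $\cB'$ be the image of $b_{g_1}\wedge\cdots\wedge b_{g_\ell}$ under $\wedge^\ell E^*\cong\wedge^mE$. Then $z\wedge\cB'=w\wedge\cB'=0$, and $\cB'(z,z)=\sigma(z)T(z)$ on $M$ with $\sigma(z_0)\neq0$. On the diagonal of $M$, the biform $\langle\omega_{\pi_*},\cB'\rangle\cB'$ is a nonnegative multiple of $T$, and a positive multiple near $z_0$. By compactness finitely many such biforms suffice. Equalize their degrees with powers of $z\cdot w$, add them, and symmetrize.
\end{proof}

\begin{lem}\label{lem:near}
Let $\cB$ be a Bezoutian.
\begin{enumerate}
\item Let $\omega$ be tame and let $z(u)$ lift a real local parametrization of $X$ centered at a zero of $\varphi_\omega$. Then $\cB_\omega(z(0),w)=0$ for all $w\in\hX$, and $\cB_\omega(z(u),z(v))=u^TQv+\text{(higher terms)}$ with $Q$ real and positive definite.
\item For a compact set $\cA$ of tame vectors there are $c>0$ and a neighborhood $N$ of $X(\R)$ in $X$ such that $\cB_\omega(z,\bar z)\geq c|J(z)|^2$ for all $\omega\in\cA$ and all unit vectors $z$ over $N$.
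\end{enumerate}
\end{lem}
\begin{proof}
(1) The first assertion holds because $z(0)$ divides $\cB(z(0),w)$ and $\iota_{z(0)}\omega=0$. With symmetry it gives the form of the expansion. Setting $u=v$ shows that $Q$ is a positive multiple of the Hessian of $\varphi_\omega$.

(2) By compactness it suffices to work near a pair $(\omega_0,z_0)$ with $z_0$ real. The claim is clear if $\varphi_{\omega_0}(z_0)>0$. Otherwise put
\[
h_\omega(s,t)=\cB_\omega\bigl(z(s+it),z(s-it)\bigr),\qquad s,t\in\R^k .
\]
This function is even in $t$, and $h_\omega(s,0)\geq0$. Its Hessian in $t$ equals $2Q$ at $(\omega_0,0,0)$, so it is uniformly positive nearby. Hence $h_\omega(s,t)\geq c'|t|^2$, while $|J|=O(|t|)$.
\end{proof}

\begin{definition}
A \emph{relation} among $\omega_1,\ldots,\omega_r$ at a nonreal point $z\in X$ is an identity
\[
\sum_i\lambda_i\,\iota_{J(z)}\omega_i=0,\qquad\lambda_i\geq0,\quad\sum_i\lambda_i>0 .
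\]
A set $\cA\subset\wedge^mE^*$ is \emph{separated} if its elements satisfy no relation at any nonreal point of $X$.
\end{definition}

\begin{lem}\label{lem:norel}
The elements of a compact set of tame vectors satisfy no relation at points of some neighborhood of $X(\R)$.
\end{lem}
\begin{proof}
Since $J(z)$ divides $\cB(z,\bar z)$, a relation at $z$ gives $\sum\lambda_i\cB_{\omega_i}(z,\bar z)=0$. Now apply Lemma \ref{lem:near}(2).
\end{proof}

\begin{prop}\label{prop:positive}
Let $\cA$ be a compact separated set of tame vectors. Then there is a Bezoutian with $\cB_\omega(z,\bar z)>0$ for all $\omega\in\cA$ and all nonreal $z\in X$.
\end{prop}
\begin{proof}
Start with any Bezoutian $\cB^0$, and take $c$ and an open $N$ from Lemma \ref{lem:near}(2). We evaluate at unit vectors.

For nonreal $z$, the compact set $\{\iota_{J(z)}\omega\mid\omega\in\cA\}$ does not have $0$ in its convex hull. So some $\xi\in\wedge^{m-2}E$ satisfies $\langle\omega,J(z)\wedge\xi\rangle>0$ for all $\omega\in\cA$, and the same $\xi$ works near $z$. Adding finitely many such vectors with cutoff functions, we obtain a continuous map $\xi\colon X\to\wedge^{m-2}E$ for which $\langle\omega,J\wedge\xi\rangle$ is nonnegative on $X$ and positive on $X\setminus N$. After multiplying $\xi$ by a large constant,
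\begin{equation}\label{eq:lower}
\cB^0_\omega(z,\bar z)+|J(z)|^2\langle\omega,J(z)\wedge\xi(z)\rangle\geq c|J(z)|^2
\qquad(z\in X,\ \omega\in\cA).
\end{equation}

The functions $z_i\bar z_j$ separate the points of $\pp^d$. By the Stone--Weierstrass theorem we may replace $\xi$ by $\Xi(z,\bar z)$, where $\Xi$ is a biform that is real for $w=\bar z$, and keep \eqref{eq:lower} with $c/2$. Put
\[
R(z,w)=\bigl((z\cdot w)^2-(z\cdot z)(w\cdot w)\bigr)\,i\,z\wedge w\wedge\Xi(z,w).
\]
Then $R(z,\bar z)=|J|^2J\wedge\Xi$ is real, so $R'(z,w)=\frac12(R(z,w)+R(w,z))$ has real coefficients. It is divisible by $z\wedge w$. Equalize the degrees of $\cB^0$ and $R'$ with powers of $z\cdot w$ and add them. The sum is a Bezoutian. Averaging \eqref{eq:lower} over $z$ and $\bar z$ shows that it has the required positivity.
\end{proof}

\section{Livsic-type Determinantal Representations}\label{sec:rep}

Let $\cB$ be a Bezoutian of bidegree $(D,D)$. For $N\geq0$, let $\kappa_N$ be a real basis of the forms of degree $D+N$ modulo the ideal of $X$. There is a unique real symmetric tensor $\gamma_N$ with
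\[
(z\cdot w)^N\cB(z,w)=\kappa_N(w)^T\gamma_N\,\kappa_N(z)\qquad(z,w\in\hX).
\]
The vectors $\kappa_N(w)$ span the whole space, so $\gamma_N$ is attached to $X$.

The pairs $(z,\bar z)$ are Zariski dense in $\hX\times\hX$. Hence $\gamma_N(\omega)>0$ if and only if $\|z\|^{2N}\cB_\omega(z,\bar z)$ equals $\sum|f_a(z)|^2$ on $\hX$ for a spanning set of forms $f_a$. Passing to the forms $z_if_a$ gives
\begin{equation}\label{eq:monotone}
P(\gamma_N)\subset P(\gamma_{N+1}).
\end{equation}

We use the following theorem of Catlin and D'Angelo \cite{CD,DA}. Let $H(z,\bar z)$ be a Hermitian matrix of biforms of a common bidegree that is positive definite for all $z\neq0$. Then for some $N$ we have $\|z\|^{2N}H(z,\bar z)=A(z)^*A(z)$, where $A$ is a matrix of forms in $z$ of a common degree.

\begin{lem}\label{lem:factor}
Let $\omega$ be tame, let $z_1,\ldots,z_r$ be the zeros of $\varphi_\omega$, and suppose that $\cB_\omega(z,\bar z)>0$ at all nonreal $z\in X$. Then for some $N$ the matrix $\gamma_N(\omega)$ is positive semidefinite and $\kappa_N(z_1),\ldots,\kappa_N(z_r)$ is a basis of its kernel.
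\end{lem}
\begin{proof}
Multiplying $\cB$ by a power of $z\cdot w$, we may assume that the $z_i$ impose independent conditions on forms of degree $D$, and that their ideal is generated in degrees at most $D$. Let $g$ be a column whose $p$ entries are a real basis of the forms of degree $D$ vanishing at the $z_i$. By Lemma \ref{lem:near}(1),
\[
\cB_\omega(z,w)=g(w)^THg(z)\quad\text{on }\hX\times\hX
\]
for a constant real symmetric matrix $H$.

Let $\cI\subset\cO_X$ be the ideal sheaf of the points. For large $s$ there is an exact sequence on $\pp^d$
\[
\cO(-D-s)^q\xrightarrow{\ S^T\ }\cO(-D)^p\xrightarrow{\ g^T\ }\cI\longrightarrow0 .
\]
So $S(z)g(z)=0$ on $\hX$, and $\ker S(z)$ has the dimension of the fiber of $\cI$ at $z$. It follows that this kernel is zero off $X$ and equals $\C g(z)$ on $X\setminus\{z_1,\ldots,z_r\}$. At $z_i$ it is the image of the tangent space of $X$ under $dg$.

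The Hermitian form $H$ is positive definite on each of these kernels. At nonreal points this is the hypothesis. At real points other than the $z_i$ it follows from $\varphi_\omega>0$, and at $z_i$ it is Lemma \ref{lem:near}(1). By compactness there are $\lambda,\varepsilon>0$ with
\[
\|z\|^{2s}(H-\varepsilon I)+\lambda S(z)^*S(z)>0\qquad(z\neq0).
\]
Apply the theorem of Catlin and D'Angelo and evaluate on $g(z)$. For some $N$,
\[
\|z\|^{2N}\cB_\omega(z,\bar z)=\|A(z)g(z)\|^2+\varepsilon\|z\|^{2N}\|g(z)\|^2\quad\text{on }\hX .
\]
The right side is $\sum|f_a|^2$, where the $f_a$ span exactly the forms of degree $D+N$ vanishing at the $z_i$. This is the assertion.
\end{proof}

For hypersurfaces, convexity now carries positivity from the boundary to the interior. Our locus is not convex, and several branches of its boundary may meet at one point in an arbitrary position. The next lemma handles this.

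\begin{lem}\label{lem:corner}
Let $\gamma$ be attached to $X$. Let $\omega_{\pi_0}$ be tame, and let $z_1,\ldots,z_r\in M$ represent the zeros of $\varphi_{\omega_{\pi_0}}$. Suppose that $\gamma(\omega_{\pi_0})\geq0$ and that the $\kappa(z_i)$ form a basis of its kernel.

Then there are vectors $v_i\in\R^m$ and, for $\pi$ near $\pi_0$, unique small numbers $\rho_i(\pi)$ and points $z_i(\pi)$ near $z_i$ on a local lift of $X(\R)$ with
\[
\pi(z_i(\pi))=\rho_i(\pi)v_i .
\]
If some $\rho_i\leq0$, then $\omega_\pi\notin\Omega$. If all $\rho_i\geq0$, then $\gamma(\omega_\pi)\geq0$, with kernel spanned by those $\kappa(z_i(\pi))$ for which $\rho_i=0$. In particular $P(\gamma)$ and $\Omega$ agree near $\omega_{\pi_0}$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:blowup}, $\pi_0(T_{z_i}M)$ is a hyperplane. Choose $v_i$ outside it. The implicit function theorem gives $z_i(\pi)$ and $\rho_i(\pi)$. Since $z_i(\pi)$ divides $T(z_i(\pi))$, the value $\varphi_{\omega_\pi}(z_i(\pi))$ is $\rho_i$ times a nonvanishing continuous function of $\pi$. We choose the sign of $v_i$ to make that function positive. This proves the first claim.

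Put $\kappa_i=\kappa(z_i(\pi))$. By \eqref{eq:kernel}, the entries of $\gamma\kappa_i$ are divisible by $z_i(\pi)$. By symmetry, $\kappa_j^T\gamma\kappa_i$ is divisible by $z_i(\pi)\wedge z_j(\pi)$ for $i\neq j$. The quotients can be taken bounded. Pairing with $\omega_\pi$ amounts to applying $\wedge^m\pi$, so
\[
\gamma(\omega_\pi)\kappa_i=O(\rho_i),\qquad
\kappa_j^T\gamma(\omega_\pi)\kappa_i=O(\rho_i\rho_j),\qquad
\kappa_i^T\gamma(\omega_\pi)\kappa_i=c_i\rho_i ,
\]
where $c_i$ is bounded below by a positive constant.

Complete the $\kappa_i$ to a basis by a fixed complement of $\ker\gamma(\omega_{\pi_0})$. On that complement $\gamma(\omega_\pi)$ is uniformly positive definite. The Schur complement of this block is the $r\times r$ matrix
\[
\operatorname{diag}(c_i\rho_i)+\bigl(O(\rho_i\rho_j)\bigr)_{i,j}.
\]
If all $\rho_i\geq0$, it equals $R\bigl(\operatorname{diag}(c_i)+o(1)\bigr)R$ with $R=\operatorname{diag}(\sqrt{\rho_i})$. This gives the second claim. The last one follows from the first two and \eqref{eq:inner}.
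\end{proof}

\begin{thm}\label{thm:criterion}
Let $\cA\subset G$ be a compact separated set of tame vectors. Then there is a tensor $\gamma$ attached to $X$ such that $P(\gamma)$ and $\Omega$ agree on a neighborhood of $\cA$ in $G$.

Conversely, if $\gamma$ is any Hermitian tensor with $X\subset D(\gamma)$, then the set where $\gamma(\omega)>0$ is separated. Thus a compact subset of $\Omega$ lies in the positivity set of such a tensor if and only if it is separated.
\end{thm}
\begin{proof}
Take $\cB$ from Proposition \ref{prop:positive}. By Lemmas \ref{lem:factor} and \ref{lem:corner}, every $\omega\in\cA$ has a neighborhood on which $\Omega$ agrees with some $P(\gamma_N)$. By \eqref{eq:inner} and \eqref{eq:monotone}, this remains true for larger $N$. Cover $\cA$ by finitely many such neighborhoods and take the largest $N$.

For the converse, let $z\in X$ be nonreal and let $(\gamma\wedge z)v=0$ with $v\neq0$. The real multivector $v^*\gamma v$ is divisible by $z$, hence by $J(z)$. Its pairing with $\omega$ is positive whenever $\gamma(\omega)>0$, which excludes a relation at $z$.
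\end{proof}

We can now prove the local and the projected forms of the generalized Lax conjecture. By Remark \ref{rem:ci}, both parts apply to smooth complete intersections.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $\omega_\pi\in\overline\Omega$ with $\pi$ dominant on $X$. Then there is a tensor $\gamma$ attached to $X$ such that $\Omega$ and $P(\gamma)$ agree near $\omega_\pi$.
\item If $X$ is not conical, there are finitely many tensors $\gamma^1,\ldots,\gamma^s$ attached to $X$ with
\[
\Omega=P(\gamma^1)\cup\cdots\cup P(\gamma^s).
\]
Moreover $\Omega=G\cap\operatorname{int}\cS$, where $\cS\subset\wedge^mE^*$ is the spectrahedral shadow
\[
\cS=\{\omega^1+\cdots+\omega^s\mid\omega^a\in\wedge^mE^*,\ \gamma^a(\omega^a)\geq0\}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\cA$ be the intersection of $\overline\Omega$ with a small closed ball around $\omega_\pi$. Dominance is an open condition, so $\cA$ consists of tame vectors by Theorem \ref{thm:boundary}. By Lemma \ref{lem:norel} there are no relations at points of an open neighborhood $N$ of $X(\R)$. On the compact set $X\setminus N$ the vector $\iota_{J(z)}\omega_\pi$ is bounded away from zero, by Lemma \ref{lem:secant}. After shrinking the ball there are no relations there either. Now apply Theorem \ref{thm:criterion}.

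(2) The unit vectors of $\overline\Omega$ form a compact set. Hence (1) and \eqref{eq:inner} give the first equality, and with it $\Omega\subset\operatorname{int}\cS$. By \eqref{eq:diag}, each $T(z)$ is a nonzero functional that is nonnegative on $\cS$. It is therefore positive on $\operatorname{int}\cS$, which gives $G\cap\operatorname{int}\cS\subset\Omega$.
\end{proof}

For singular varieties there is no such description, already in codimension one \cite{OA2}.

In codimension greater than one the tensors above need not be \vr{}, since that property imposes commutation relations. At a simple boundary point these can be arranged with the operator determinants of multiparameter spectral theory \cite{At}.

\begin{thm}\label{thm:vr}
Let $\omega_{\pi_0}\in\overline\Omega$ with $\pi_0$ dominant on $X$, and suppose that the center of $\pi_0$ meets $X$ in exactly one point. Then there is a \vr{} real symmetric tensor $\widetilde\gamma$ attached to $X$ such that $\Omega$ and $P(\widetilde\gamma)$ agree near $\omega_{\pi_0}$.
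\end{thm}
\begin{proof}
By Theorem \ref{thm:boundary} the point is represented by some $z\in M$, and $\omega_{\pi_0}$ is tame. The set $\{\omega_{\pi_0}\}$ is separated by Lemma \ref{lem:secant}. So Proposition \ref{prop:positive} and Lemma \ref{lem:factor} give a tensor $\gamma$, of size $n$ say, to which Lemma \ref{lem:corner} applies with $r=1$.

Choose $\beta\in E^*$ with $\beta(z)=1$. Put $x_0=\varepsilon v_1$ and $\pi_1=\pi_0+x_0\beta$, with $\varepsilon>0$ small. Then $\rho_1(\pi_1)=\varepsilon$, so $\gamma(\omega_{\pi_1})>0$. After a congruence we may assume that $\gamma(\omega_{\pi_1})=I$.

Let $K=\ker\pi_1$. We have $z\notin K$. Also $\beta|_K\neq0$, since otherwise $K=\ker\pi_0$. Hence there are $y_1,\ldots,y_\ell\in E^*$, arbitrarily close to $\beta$ and with mean $\beta$, that satisfy $y_a(z)=1$ and restrict to a basis of $K^*$. Define real symmetric matrices $Y_a(x)$, linear in $x\in\R^m$, by
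\[
\gamma(\omega_{\pi_1-xy_a})=I-Y_a(x).
\]
Let $w\in\hX$ with $y_a(w)\neq0$, and take $x=\pi_1(w)/y_a(w)$. Then $\pi_1-xy_a$ annihilates $w$. By \eqref{eq:kernel} and continuity,
\begin{equation}\label{eq:eigen}
Y_a(\pi_1(w))\kappa(w)=y_a(w)\kappa(w)\qquad(w\in\hX).
\end{equation}
The map $\pi_1-x_0y_a$ is close to $\pi_0$ and annihilates $z$. By Lemma \ref{lem:corner}, $I-Y_a(x_0)\geq0$, with kernel $\R\kappa(z)$.

Let $\widetilde Y_a$ denote $Y_a$ acting on the $a$-th factor of $(\R^n)^{\otimes\ell}$. Consider the matrix-valued linear forms $\theta_a=y_aI-\widetilde Y_a\circ\pi_1$. The coefficients of $\theta_a$ commute with those of $\theta_b$ for $a\neq b$. Therefore
\[
\omega\wedge\theta_1\wedge\cdots\wedge\theta_\ell
=\widetilde\gamma(\omega)\;\omega_{\pi_1}\wedge y_1\wedge\cdots\wedge y_\ell
\]
defines a real symmetric tensor, and $\widetilde\gamma(\omega_{\pi_1})=I$.

The equation $(\widetilde\gamma\wedge w)v=0$ says that $\iota_w(\theta_1\wedge\cdots\wedge\theta_\ell)v=0$. This holds if $\theta_a(w)v=0$ for all $a$. Restricting the form to $K$ shows the converse. Thus the kernels over $x=\pi_1(w)$ are the joint eigenspaces of the $\widetilde Y_a(x)$. For real $x$ these matrices commute and are symmetric, so the dimensions of the joint eigenspaces add up to $n^\ell$. The projection $\pi_1$ is finite on $D(\widetilde\gamma)$, and a general real fiber computes the degree of the associated cycle. So $\widetilde\gamma$ is \vr{}.

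By \eqref{eq:eigen} and Lemma \ref{lem:auto}, $\widetilde\gamma$ is attached to $X$, with the column $\kappa^{\otimes\ell}$. Finally, $\widetilde\gamma(\omega_{\pi_1-xy})$ is affine in $y$ and equals $I-\widetilde Y_a(x)$ for $y=y_a$. Hence
\[
\widetilde\gamma(\omega_{\pi_0})=\frac1\ell\sum_{a=1}^\ell\bigl(I-\widetilde Y_a(x_0)\bigr).
\]
This matrix is positive semidefinite with kernel $\R\kappa(z)^{\otimes\ell}$. Lemma \ref{lem:corner} applied to $\widetilde\gamma$ finishes the proof.
\end{proof}

\section{Hyperbolic Surfaces in $\pp^4$}\label{sec:surface}

When $\ell=1$, every nonzero vector of $\wedge^mE^*$ is decomposable. So any set of tame vectors is separated by Lemma \ref{lem:secant}, and Theorem \ref{thm:criterion} reduces to the theorem of \cite{KN}. When $\ell>1$, a positive combination of Pl\"ucker vectors usually represents no subspace, and separation is a new convexity statement. We prove it here for $k=\ell=2$, by showing that relations can neither appear nor disappear as the subspaces move.

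In this section $X\subset\pp^4$ is a surface that is not conical, so it lies in no hyperplane. Vectors $\omega_i\in G$ represent lines $V_i$. For nonreal $z\in X$, the contraction $h_i(z)=\iota_{J(z)}\omega_i$ is a linear form vanishing on $L_z$, and such forms make up a space of dimension three. If $V_i$ misses $L_z$, then $h_i(z)$ is an equation of the hyperplane that they span. By Carath\'eodory's theorem, it is enough to consider relations with at most four terms.

\begin{lem}\label{lem:open}
Suppose that tame vectors $\omega_1,\ldots,\omega_4\in G$ satisfy a relation at a nonreal point $z\in X$. Then every sufficiently close quadruple in $G^4$ satisfies a relation at some nonreal point of $X$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:secant}, the lines $V_i$ miss $L_w$ for all nonreal $w\in X$. Take a relation $\sum_{i=1}^r\lambda_ih_i=0$ at $z$ with $r$ minimal. Then $2\leq r\leq4$, all $\lambda_i>0$, and any $r-1$ of the $h_i$ are independent. Primes will denote perturbed objects.

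If $r=4$, the $h_i$ positively span the space of forms vanishing on $L_z$. This is an open condition, and we are done.

Let $r\leq3$. The lines $V_1,\ldots,V_r$ have no common real point $q$. Otherwise $\omega=\sum\lambda_i\omega_i$ would be a $3$-form on the four-dimensional space $E/\R q$, hence decomposable. It is tame and $\iota_{J(z)}\omega=0$, contrary to Lemma \ref{lem:secant}.

Let $r=2$. The lines $V_1,V_2$ are disjoint and span the hyperplane $H=\{h_1=0\}$. The perturbed lines span a nearby real hyperplane $H'$. Since $X\not\subset H$, there is a point $z'\in X\cap H'$ near $z$. Then $L_{z'}\subset H'$, so $h_1'(z')$ and $h_2'(z')$ are both equations of $H'$. By continuity their ratio is negative, which is a relation.

Let $r=3$. The $h_i$ span the pencil of hyperplanes through a real plane $W\supset L_z$. Each $V_i$ meets $W$ in a single point $q_i\notin L_z$.

We claim that $z$ is isolated in $X\cap W$. Suppose that an irreducible curve $\Gamma\subset X\cap W$ passes through $z$. Let $\Gamma_0$ be the connected component of $z$ in $\Gamma\setminus X(\R)$. For $w\in\Gamma_0$, the line $L_w$ and the point $q_i$ span $W$. So $h_i(w)$ is a nonzero multiple of $h_i(z)$, and by connectedness a positive one. Thus there is a relation at every point of $\Gamma_0$. By Lemma \ref{lem:norel}, $\Gamma_0$ does not accumulate at $X(\R)$. Hence $\Gamma_0=\Gamma$, and $\Gamma$ has no real points. A real line in $W$ through $q_1$ meets $\Gamma$ at a nonreal point $w$. That line is $L_w$ and it meets $V_1$, a contradiction.

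Next we move $W$. Let $\widehat W\subset E$ be the corresponding vector space. The planes near $W$ are graphs of maps $A\colon\widehat W\to E/\widehat W$. The condition to meet $V_i$ is one equation, whose differential at $A=0$ is a nonzero multiple of $A\mapsto h_i(Aq_i)$. Since $\sum\lambda_ih_i=0$ is the only linear dependence among the $h_i$, the tensors $h_i\otimes q_i$ can be dependent only if the three points $q_i$ coincide. We have excluded this. By the implicit function theorem there is a real plane $W'$ near $W$ that meets $V_1',V_2',V_3'$.

As $z$ is an isolated intersection point of two surfaces in $\pp^4$, there is a point $z'\in X\cap W'$ near $z$. The plane $W'$ is spanned by $L_{z'}$ and $W'\cap V_i'$, so all three forms $h_i'(z')$ vanish on it. They lie in a two-dimensional space and are close to the $h_i$, so they positively span it. This gives a relation at $z'$.
\end{proof}

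\begin{thm}\label{thm:surface}
Let $X\subset\pp^4$ be an irreducible real surface that is smooth at its real points and not conical, for instance a smooth complete intersection of two hypersurfaces of degree at least two. Suppose that $X$ is hyperbolic with respect to a line $V$. Then there is a real symmetric Livsic-type tensor $\gamma$ with the following properties:
\begin{enumerate}
\item $X$ is an irreducible component of $D(\gamma)$;
\item $X$ is hyperbolic with respect to every real line at which $\gamma$ is definite;
\item $C(V)$ is a connected component of the set of real lines at which $\gamma$ is definite.
\end{enumerate}
\end{thm}
\begin{proof}
Orient $M$ by the projection from $V$, and let $\Omega_0$ be the component of $\Omega$ over $C(V)$ given by Proposition \ref{prop:witness}. Consider the set of quadruples in $\Omega_0^4$ that satisfy a relation at some nonreal point.

This set is open by Lemma \ref{lem:open}. It is also closed. Indeed, along a convergent sequence of quadruples the points at which the relations hold stay away from $X(\R)$, by Lemma \ref{lem:norel}, so we can pass to the limit. By Lemma \ref{lem:secant} the set contains no quadruple $(\omega,\omega,\omega,\omega)$. Since $\Omega_0^4$ is connected, the set is empty.

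The closure of $\Omega_0$ in $G$ consists of tame vectors, by Theorem \ref{thm:boundary}. A relation among four of them would give a relation among four elements of $\Omega_0$, by Lemma \ref{lem:open}. So the closure is separated.

Apply Theorem \ref{thm:criterion} to its unit vectors. We obtain a tensor $\gamma$ attached to $X$ with $\Omega_0\subset P(\gamma)\subset\Omega$. This gives (1), and (2) follows from Proposition \ref{prop:witness}. Finally, $\gamma$ is definite on $C(V)$, and every line at which it is definite is disjoint from $X$. This gives (3).
\end{proof}

The proof uses the fact that a minimal relation has at most four terms. In larger ambient spaces there are longer minimal relations, and we do not know whether they persist under perturbation.

\begin{quest}
Let $X$ be a smooth hyperbolic variety of dimension at least two that is not conical. Is the closure of every component of $\Omega$ separated?
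\end{quest}

By Theorem \ref{thm:criterion}, a positive answer would extend Theorem \ref{thm:surface} to all dimensions and codimensions. A relation among points of one component would instead give a smooth counterexample to the generalized Lax conjecture of \cite{SV}.

\begin{thebibliography}{99}

\bibitem{AKP} D. Agostini, M. Kummer and J. Park, \emph{Ulrich sheaves and determinantal representations for higher secant varieties of curves}, arXiv:2607.22247.

\bibitem{An} C. Anghel, \emph{Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem}, arXiv:2609.02718.

\bibitem{At} F. V. Atkinson, \emph{Multiparameter Eigenvalue Problems}, Academic Press, 1972.

\bibitem{CD} D. W. Catlin and J. P. D'Angelo, \emph{Positivity conditions for bihomogeneous polynomials}, Math. Res. Lett. \textbf{4} (1997).

\bibitem{DA} J. P. D'Angelo, \emph{Holomorphic factorization of matrices of polynomials}, arXiv:math/9708201.

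\bibitem{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{Ga} L. G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959).

\bibitem{HK} C. Hanselka and M. Kummer, \emph{Positive Ulrich sheaves}, Canad. J. Math. \textbf{76} (2024).

\bibitem{HV} J. W. Helton and V. Vinnikov, \emph{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. \textbf{60} (2007).

\bibitem{Ku} M. Kummer, \emph{Determinantal representations and B\'ezoutians}, Math. Z. \textbf{285} (2017).

\bibitem{KLM} M. Kummer, C. Le Texier and M. Manzaroli, \emph{Real-fibered morphisms of del Pezzo surfaces and conic bundles}, Discrete Comput. Geom. \textbf{69} (2023).

\bibitem{KN} M. Kummer and T. Netzer, \emph{The generalized Lax conjecture for strictly hyperbolic polynomials}, arXiv:2609.24542.

\bibitem{KS} M. Kummer and E. Shamovich, \emph{Real fibered morphisms and Ulrich sheaves}, J. Algebraic Geom. \textbf{29} (2020); arXiv:1507.06760.

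\bibitem{KSh} M. Kummer and K. Shaw, \emph{The separating semigroup of a real curve}, Ann. Fac. Sci. Toulouse Math. \textbf{29} (2020).

\bibitem{KV} M. Kummer and C. Vinzant, \emph{The Chow form of a reciprocal linear space}, Michigan Math. J. \textbf{68} (2019).

\bibitem{LPR} A. S. Lewis, P. A. Parrilo and M. V. Ramana, \emph{The Lax conjecture is true}, Proc. Amer. Math. Soc. \textbf{133} (2005).

\bibitem{NS} T. Netzer and R. Sanyal, \emph{Smooth hyperbolicity cones are spectrahedral shadows}, Math. Program. \textbf{153} (2015).

\bibitem{OA1} OpenAI, \emph{A nonspectrahedral hyperbolicity cone}, preprint, 2026, github.com/openai/math.

\bibitem{OA2} OpenAI, \emph{Hyperbolicity cones without semidefinite lifts}, preprint, 2026, github.com/openai/math.

\bibitem{SV} E. Shamovich and V. Vinnikov, \emph{Livsic-type determinantal representations and hyperbolicity}, Adv. Math. \textbf{329} (2018); arXiv:1410.2826.

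\end{thebibliography}

\end{document}
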